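\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rem}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Isoperimetric eigenvalue inequalities]{Isoperimetric Eigenvalue Inequalities for Toric Noncommutative Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

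\begin{abstract}
In this paper, we solve Berger's isoperimetric problem for the conformal metrics of noncommutative two tori. For every deformation parameter, complex structure and Weyl factor, the $j$-th eigenvalue of the Laplacian times the area is at most $8\pi^2j/\sqrt3$. The constant is optimal, and for $j=1$ it is attained only by the flat equilateral metric. In higher dimensions, we show that the sharp inequalities of Hersch, Li--Yau and El Soufi--Ilias for minimal submanifolds of spheres survive every Connes--Landi deformation with the same constants. The main tool is a center of mass lemma in which M\"obius transformations are replaced by Blaschke products in noncommuting variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In noncommutative geometry a metric is an operator, and geometric information has to be read from its spectrum. On noncommutative two tori, curved metrics are obtained by perturbing the flat Laplacian $\Delta$ by a Weyl factor $k$, a positive invertible element of the coordinate algebra. Their local geometry is well understood: the Gauss--Bonnet theorem was proved in \cite{CT}, and the modular curvature was computed in \cite{CM,FK2}. Liu \cite{Liu} computed the modular curvature of $k\Delta$ on toric noncommutative manifolds $M_\Theta$, the Connes--Landi deformations \cite{CL} of Riemannian manifolds with a torus action.

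The global question is which of these metrics are extremal. Connes and Moscovici \cite{CM} showed that flat metrics maximize the normalized determinant, and Fathizadeh and Khalkhali \cite{FK4} proved a similar statement for the Einstein--Hilbert action on four tori. Both proofs start from a local formula for the functional. An individual eigenvalue has no such formula. The Vafa--Witten inequalities of Ponge and Wang \cite{PW} involve norms of the Weyl factor, while the Cwikel--Lieb--Rozenblum inequalities of McDonald and Ponge \cite{MP} bound eigenvalues from below. We know of no earlier upper bound in terms of the volume alone.

For ordinary manifolds this is a classical subject. Hersch \cite{He} proved that $\lambda_1\cdot\mathrm{Area}\le8\pi$ on the sphere. Li and Yau \cite{LY} and El Soufi and Ilias \cite{EI} extended the result to the conformal class of any manifold minimally immersed in a sphere by its first eigenfunctions. Berger \cite{Be} asked whether the flat equilateral torus maximizes $\lambda_1\cdot\mathrm{Area}$ among all tori, and Nadirashvili \cite{Na} proved that it does. A second proof was found by Kang \cite{Ka1}, building on \cite{EIR,Br}. For higher eigenvalues, Korevaar \cite{Ko} obtained $\lambda_j\cdot\mathrm{Area}\le Cj$ on every closed surface, and the best constant for the sphere is $8\pi$ \cite{KNPP}. Two obstacles appear when one tries to deform these arguments:
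\begin{enumerate}[(1)]
\item The volume functional of $k$ is not a trace. If M\"obius transformations are ordered so as to preserve the equation of the sphere, the center of mass becomes complex, and the M\"obius group has too few parameters to move it to zero.
\item The arguments for higher eigenvalues localize near points, by means of annuli or of bubbles. The algebra of an irrational torus is simple and offers no such localization.
\end{enumerate}

Our main result concerns the noncommutative two torus $\T^2_\theta$. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $k\Delta$ and let $\Vol(k)=\int k^{-1}$ be the area. For every real $\theta$, every complex structure and every Weyl factor, we prove in Theorem \ref{thm:main} that
\begin{align}\label{eq:intro1}
\lambda_j(k)\Vol(k)\le\frac{8\pi^2}{\sqrt3}\,j,\qquad j=1,2,\dots.
\end{align}
For $j=1$, equality holds exactly when the complex structure is equilateral and $k$ is a scalar. Thus Nadirashvili's theorem holds for all $\theta$, and Korevaar's theorem holds with the best possible constant. If $\tau_2$ denotes the imaginary part of the complex modulus, we also have
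\begin{align}\label{eq:intro2}
\lambda_j(k)\Vol(k)\le\Big(\sqrt{8\pi j}+\frac{\pi}{\sqrt{\tau_2}}\Big)^2,
\end{align}
which becomes sharp as $\tau_2\to\infty$ for each $j$ and each $\theta$.

The second result concerns toric noncommutative manifolds of any dimension $m\ge2$. We show that $\lambda_1(k)\Vol(k)^{2/m}$ is bounded independently of $k$ and $\Theta$. When $M$ is minimally immersed in a unit sphere by its first eigenfunctions, we obtain the sharp inequality
\begin{align}\label{eq:intro3}
\lambda_1(k)\Vol(k)^{2/m}\le m\Vol(M)^{2/m},
\end{align}
see Theorem \ref{thm:toric}. This covers all Connes--Landi spheres and projective spaces.

Both obstacles are removed by one construction. A map into a sphere deforms to a row $T$ with $TT^*=1$, and we compose this row with a Blaschke product of degree $j$ in noncommuting variables. In degree one these are Voiculescu's automorphisms of the Cuntz algebra \cite{Vo}; in general they are characteristic functions in the sense of Popescu \cite{Po}. A fixed point argument produces one whose entries satisfy $j$ prescribed linear conditions. This step has precedents in the work of Fisher and Micchelli on the disc \cite{FM} and in Ky Fan's approach to invariant subspaces \cite{Fan}. The energy of the resulting test functions is given by an exact identity, and is then estimated by integration by parts under the trace.

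The paper is organized as follows. Section \ref{sec:metrics} fixes the notation for deformed functions and conformal metrics. Section \ref{sec:blaschke} contains the construction of test functions. The last two sections are applications: we prove \eqref{eq:intro3} in section \ref{sec:toric}, and \eqref{eq:intro1} and \eqref{eq:intro2} in section \ref{sec:tori}. Two elementary computations are postponed to the appendices.

\section{Conformal metrics on toric noncommutative manifolds}\label{sec:metrics}

\subsection{Deformation of functions}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\ge2$ on which $\T^n$ acts by isometries, and let $\Theta$ be a real skew symmetric $n\times n$ matrix. Each $f\in C^\infty(M)$ has an isotypical decomposition $f=\sum_{\nu\in\Z^n}f_\nu$, where $f_\nu(t^{-1}x)=e^{2\pi i\nu\cdot t}f_\nu(x)$. The algebra $C^\infty(M_\Theta)$ is $C^\infty(M)$ with the usual conjugation and the product
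\[
f\times_\Theta f'=\sum_{\nu,\nu'}e^{\pi i\langle\nu,\Theta\nu'\rangle}f_\nu f'_{\nu'},
\]
cf.\ \cite[sections 2 and 3]{Liu}.

We use the description of this algebra given in \cite{CDV}. Let $A_\Theta$ be the $C^*$-algebra generated by unitaries $u^\nu$ with $u^\nu u^{\nu'}=e^{\pi i\langle\nu,\Theta\nu'\rangle}u^{\nu+\nu'}$, and let $\varphi_0(u^\nu)=\delta_{\nu,0}$ be its canonical faithful trace. The map
\begin{align}\label{eq:split}
f\longmapsto\Big(x\mapsto\sum_\nu f_\nu(x)u^\nu\Big)
\end{align}
identifies $C^\infty(M_\Theta)$ with the $*$-algebra of smooth equivariant functions $M\to A_\Theta$ under the pointwise product. We make this identification throughout. The deformed tensor calculus is then the ordinary calculus of $A_\Theta$-valued functions, and matrix algebras over $C^\infty(M_\Theta)$ are closed under holomorphic functional calculus.

We write $\nabla_\mu$ for derivatives along a local orthonormal frame, sum over a repeated index $\mu$, and put $\Delta=\nabla^*\nabla$. For a square matrix $f$ over $C^\infty(M_\Theta)$, set
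\[
\int f=\int_M(\varphi_0\otimes\tr)(f(x))\,dg,
\]
where $\tr$ is the unnormalized matrix trace. This is a positive trace, so the norms $\|f\|_q=(\int(f^*f)^{q/2})^{1/q}$ satisfy H\"older's inequality. The map \eqref{eq:split} preserves the $L^2$ and $H^1$ norms.

\subsection{Weyl factors and eigenvalues}
\begin{defn}
A \emph{Weyl factor} is a positive invertible element $k\in C^\infty(M_\Theta)$. It represents the metric $k^{-1}g$, whose volume and Laplace--Beltrami operator are
\[
\Vol(k)=\int k^{-m/2},\qquad \Delta_kf=k^{m/2}\,\nabla^*\big(k^{1-m/2}\nabla f\big).
\]
\end{defn}

The operator $\Delta_k$ has leading symbol $k|\xi|^2$, as do the perturbed Laplacians of \cite{Liu}. On noncommutative tori it is the operator of \cite{HP}. For $m=2$ it equals $k\Delta$, which is similar to the operator $k^{1/2}\Delta k^{1/2}$ studied in \cite{CT,CM}.

With respect to the inner product $\langle f,f'\rangle_k=\int f^*k^{-m/2}f'$, the quadratic form of $\Delta_k$ is $\int(\nabla_\mu f)^*k^{1-m/2}\nabla_\mu f$. Both forms are comparable with those for $k=1$. Hence $\Delta_k$ has discrete spectrum $0=\lambda_0(k)<\lambda_1(k)\le\cdots$, with orthogonal eigenfunctions $\psi_0=1,\psi_1,\dots$ in $H^1(M)$.

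For a row $\Phi=(\Phi_\beta)$ we have $\Phi\Phi^*=\sum_\beta\Phi_\beta\Phi_\beta^*$. Adding up the Rayleigh inequalities for the entries, and using the trace property, gives the following.

\begin{lem}\label{lem:rayleigh}
Let $\Phi$ be a row over $C^\infty(M_\Theta)$ whose entries are $\langle\cdot,\cdot\rangle_k$-orthogonal to $\psi_0,\dots,\psi_{j-1}$. Then
\[
\lambda_j(k)\int k^{-m/2}\Phi\Phi^*\le\int k^{1-m/2}(\nabla_\mu\Phi)(\nabla_\mu\Phi)^*.
\]
If equality holds, then $\Delta_k\Phi=\lambda_j(k)\Phi$.
\end{lem}

\subsection{Deformation of maps into spheres}
Let $F=(F_1,\dots,F_N):M\to S^{N-1}\subset\R^N$ be a smooth map, written as a row. We call it equivariant if $F(t^{-1}x)=F(x)R_t$ for an orthogonal representation $R$ of $\T^n$. Its \emph{deformed row} $T=(T_1,\dots,T_N)$ consists of the functions $F_i$, regarded as self-adjoint elements of $C^\infty(M_\Theta)$.

\begin{lem}\label{lem:row}
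There is a constant unitary $\mathbf u\in M_N(A_\Theta)$ such that $T(x)=F(x)\mathbf u$. In particular,
\[
TT^*=1,\qquad(\nabla_\mu T)T^*=0,\qquad(\nabla_\mu T)(\nabla_\mu T)^*=|\nabla F|^2.
\]
\end{lem}
\begin{proof}
Write $R_t=\sum_\nu e^{2\pi i\nu\cdot t}\Pi_\nu$, where the $\Pi_\nu$ are mutually orthogonal projections of $\C^N$ with sum $1$. The isotypical components of $F$ are the $F\Pi_\nu$, so we can take $\mathbf u=\sum_\nu\Pi_\nu\otimes u^\nu$. The three identities then follow from those for $F$.
\end{proof}

\section{Noncommutative Blaschke products}\label{sec:blaschke}

\subsection{The energy identity}
Let $\mathcal B$ be a unital $*$-subalgebra of a $C^*$-algebra, and assume that each $M_p(\mathcal B)$ is closed under inversion. Fix a row $T=(T_1,\dots,T_N)$ over $\mathcal B$ with $TT^*=1$, an integer $p\ge1$, and a number $0<r<1$.

Let $\mathcal K$ be the compact convex set of complex $(Np+1)\times p$ matrices of norm at most one. We view $K\in\mathcal K$ as a column made of $p\times p$ blocks $A_1,\dots,A_N$ followed by one row $C$, so that
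\begin{align}\label{eq:contraction}
\sum_iA_i^*A_i+C^*C\le1.
\end{align}
The matrix $T\cdot A=\sum_iT_i\otimes A_i\in M_p(\mathcal B)$ is a product of two contractions. Hence we may define
\begin{align}\label{eq:blaschke}
\begin{aligned}
h&=1-rT\cdot A,&\qquad \Gamma&=Ch^{-1},\\
\Psi&=(r\Gamma T_1,\dots,r\Gamma T_N,1),&\Phi&=\Psi\,(1-KK^*)^{1/2}.
\end{aligned}
\end{align}
Here $\Gamma$ is a row of length $p$, and $\Gamma T_i$ is obtained by multiplying its entries by $T_i$ on the right. The rows $\Psi$ and $\Phi$ have length $Np+1$. We abbreviate $(h^*)^{-1}$ to $h^{-*}$.

\begin{prop}\label{prop:identity}
We have
\begin{align}\label{eq:norm}
\Phi\Phi^*=1-(1-r^2)\Gamma\Gamma^*.
\end{align}
If $\partial$ is a derivation with $(\partial T)T^*=0$, then
\begin{align}\label{eq:energy}
(\partial\Phi)(\partial\Phi)^*+(1-r^2)(\partial\Gamma)(\partial\Gamma)^*=r^2\,\Gamma\,(\partial T)(\partial T)^*\,\Gamma^*.
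\end{align}
\end{prop}
\begin{proof}
By construction $\Psi K=\Gamma(1-h)+C=\Gamma$. Since $K$ is constant, it follows that
\[
\Phi\Phi^*=\Psi\Psi^*-\Gamma\Gamma^*,\qquad
(\partial\Phi)(\partial\Phi)^*=(\partial\Psi)(\partial\Psi)^*-(\partial\Gamma)(\partial\Gamma)^*.
\]
Now $\Psi\Psi^*=r^2\Gamma\Gamma^*+1$, which gives \eqref{eq:norm}. The $i$-th block of $\partial\Psi$ is $r(\partial\Gamma)T_i+r\Gamma\partial T_i$. After summation over $i$ the mixed terms in $(\partial\Psi)(\partial\Psi)^*$ vanish, leaving
\[
(\partial\Psi)(\partial\Psi)^*=r^2(\partial\Gamma)(\partial\Gamma)^*+r^2\Gamma(\partial T)(\partial T)^*\Gamma^*.\qedhere
\]
\end{proof}

The proof uses only the Leibniz rule. On $M_\Theta$ it therefore applies pointwise to each $\nabla_\mu$.

\subsection{The center of mass lemma}
\begin{prop}\label{prop:balance}
Let $\ell_1,\dots,\ell_p$ be linear functionals on $\mathcal B$ which are bounded for the $C^*$-norm. There exists $K\in\mathcal K$ such that every $\ell_a$ vanishes on every entry of $\Phi$.
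\end{prop}
\begin{proof}
Let $G(K)=(\ell_a(\Psi_\beta))_{a,\beta}$. This $p\times(Np+1)$ matrix depends continuously on $K$, because $r<1$. Let $S(K)$ be the set of points of $\mathcal K$ at which the linear function $K'\mapsto\re\tr(G(K)K')$ is maximal. The sets $S(K)$ are nonempty and convex, and $S$ has closed graph. By Kakutani's fixed point theorem \cite{Kak}, there is a $K$ with $K\in S(K)$.

Take a singular value decomposition $G(K)=\sum_as_ae_af_a^*$, with $s_a>0$ and orthonormal systems $\{e_a\}$ and $\{f_a\}$. Then
\[
\re\tr(G(K)K')=\sum_as_a\re(f_a^*K'e_a)\le\sum_as_a,
\]
with equality for $K'=\sum_af_ae_a^*$. As $K$ is a maximizer, $\re(f_a^*Ke_a)=1$ for all $a$. Since $K$ is a contraction, this forces $Ke_a=f_a$ and $K^*f_a=e_a$. Thus $(1-KK^*)f_a=0$, and so $G(K)(1-KK^*)^{1/2}=0$. This is the assertion.
\end{proof}

\subsection{Products of degree one}
We return to $\mathcal B=C^\infty(M_\Theta)$. Let $T$ be the deformed row of an equivariant map whose energy density $|\nabla F|^2$ is a positive constant $e$. For $v\in\R^N$ with $|v|<1$, the element $T\cdot v$ is self-adjoint of norm at most $|v|$. Put
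\begin{align}\label{eq:E}
\cE(v)=(1-|v|^2)\,\big\|(1-T\cdot v)^{-1}\big\|_m^2,
\end{align}
so that $\cE(0)=\Vol(M)^{2/m}$. Although the center of mass is moved by complex parameters, only real ones are needed in the estimate.

\begin{prop}\label{prop:first}
For every Weyl factor $k$,
\begin{align}\label{eq:first}
\lambda_1(k)\Vol(k)^{2/m}\le e\,\sup_{|v|<1}\cE(v).
\end{align}
If $\sup_{|v|\ge\varepsilon}\cE(v)<\cE(0)$ for all $\varepsilon\in(0,1)$, then equality in \eqref{eq:first} implies that $k$ is a scalar.
\end{prop}
\begin{proof}
We may assume that $\cE$ is bounded. Apply Proposition \ref{prop:balance} with $p=1$ and $\ell_1=\langle1,\cdot\rangle_k$. Here $A\in\C^N$ and $C\in\C$ depend on $r$, and $|A|^2+|C|^2\le1$. The real part of $h$ is $H=1-T\cdot v$, where $v=r\re A$. Write $h=H^{1/2}(1+iB)H^{1/2}$ with $B$ self-adjoint. Since $(1+iB)^{-1}$ is a contraction, H\"older's inequality gives
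\[
\|h^{-1}\|_m\le\|H^{-1/2}\|_{2m}^2=\|H^{-1}\|_m.
\]
Therefore
\begin{align}\label{eq:gamma-m}
\|\Gamma\|_m^2\le\frac{|C|^2}{1-|v|^2}\,\cE(v)\le\cE(v).
\end{align}
Lemma \ref{lem:rayleigh}, Proposition \ref{prop:identity} and H\"older's inequality yield
\[
\lambda_1\Big(\Vol(k)-(1-r^2)\int k^{-m/2}\Gamma\Gamma^*\Big)\le e\int k^{1-m/2}\Gamma\Gamma^*\le e\Vol(k)^{1-2/m}\|\Gamma\|_m^2.
\]
The integral on the left is bounded uniformly in $r$ by \eqref{eq:gamma-m}. Letting $r\to1$ proves \eqref{eq:first}.

Assume now the extra hypothesis and equality. By \eqref{eq:gamma-m}, as $r\to1$ we have $\cE(v)\to\cE(0)$ and $|C|^2/(1-|v|^2)\to1$. Hence $v\to0$, then $|C|\to1$, and finally $A\to0$. Along a sequence, $\Phi$ converges in norm to $(C_0T,0)$ with $|C_0|=1$. So the entries of $T$ are orthogonal to $1$. Moreover,
\[
e\int k^{1-m/2}\le e\Vol(k)^{1-2/m}\Vol(M)^{2/m}=\lambda_1\Vol(k),
\]
so equality holds in Lemma \ref{lem:rayleigh} for the row $T$. Thus $\nabla^*(k^{1-m/2}\nabla T)=\lambda_1k^{-m/2}T$. Multiply on the right by $T^*$. By Lemma \ref{lem:row} and the Leibniz rule, the left side becomes $ek^{1-m/2}$. We conclude that $k=\lambda_1/e$.
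\end{proof}

\section{The first eigenvalue of toric noncommutative manifolds}\label{sec:toric}

\subsection{A monotonicity formula}
In this subsection $F:M\to S^{N-1}$ is an equivariant isometric immersion, so that $e=m$. We have $\Delta F=mF+\zeta$, where $\zeta$ is orthogonal to $F$ and to the $\nabla_\mu F$. Put $\kappa=\max|\zeta|$. The immersion is minimal exactly when $\kappa=0$.

For $v\in\R^N$ with $\rho=|v|<1$, set
\[
s=T\cdot v,\qquad H=1-s,\qquad z=\Delta s-ms,\qquad D=\rho^2-s^2-(\nabla_\mu s)(\nabla_\mu s).
\]
By Lemma \ref{lem:row}, the self-adjoint elements $s$, $\nabla_\mu s$ and $z$ are the products of the mutually orthogonal rows $F$, $\nabla_\mu F$ and $\zeta$ with the column $\mathbf uv$. Since $(\mathbf uv)^*(\mathbf uv)=\rho^2$, Bessel's inequality gives the operator inequalities
\begin{align}\label{eq:bessel}
D\ge0,\qquad z^2\le\kappa^2D.
\end{align}
We write $I_q=\int H^{-q}$, $d=\int H^{-m-1}D\ge0$, and $y=\cE(v)^{1/2}=(1-\rho^2)^{1/2}I_m^{1/m}$.

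\begin{lem}\label{lem:mono}
Along each ray from the origin,
\begin{align}\label{eq:mono}
\rho\,\partial_\rho\log y\le\frac{-d+\frac\kappa m\sqrt{d\,I_{m-1}}}{(1-\rho^2)I_m}.
\end{align}
\end{lem}
\begin{proof}
Fix a point of $M$. Left and right multiplication by $H^{-1}$ are commuting positive operators $L$ and $R$ on $L^2(A_\Theta,\varphi_0)$. For $a,b>0$, Young's inequality gives $(a+b)L^aR^b\le aL^{a+b}+bR^{a+b}$. Evaluating on a self-adjoint $X$, we get
\[
\varphi_0(H^{-a}XH^{-b}X)\le\varphi_0(H^{-a-b}X^2).
\]
Integration by parts now shows that
\[
\int H^{-m}(ms+z)=\sum_{a=1}^m\int H^{-a}(\nabla_\mu s)H^{a-m-1}(\nabla_\mu s)\le m\int H^{-m-1}(\rho^2-s^2-D).
\]
After the substitution $s=1-H$, this reads
\[
(1-\rho^2)I_{m+1}-I_m\le-d-\frac1m\int H^{-m}z.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:bessel}, $|\int H^{-m}z|\le\kappa\sqrt{d\,I_{m-1}}$. Finally $\rho\,\partial_\rho I_m=m(I_{m+1}-I_m)$, so that
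\[
\rho\,\partial_\rho\log y=\frac{(1-\rho^2)I_{m+1}-I_m}{(1-\rho^2)I_m}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:E}
We always have $\cE(v)\le(2+\kappa^2/m^2)^2\,\cE(0)$. If $F$ is minimal, then $\cE(v)\le\cE(0)$. If in addition $M$ is not a round sphere, then $\sup_{|v|\ge\varepsilon}\cE(v)<\cE(0)$ for all $\varepsilon\in(0,1)$.
\end{cor}
\begin{proof}
The numerator in \eqref{eq:mono} is at most $\kappa^2I_{m-1}/(4m^2)$, and $I_{m-1}\le I_m^{1-1/m}y(0)$ by H\"older's inequality. Hence
\[
\partial_\rho y\le\frac{\kappa^2\,y(0)}{4m^2\rho\sqrt{1-\rho^2}}.
\]
For $\rho\le1/2$ we have $H\ge1/2$, so $y\le2y(0)$. The integral of $1/(\rho\sqrt{1-\rho^2})$ over $[1/2,1]$ is less than $4$. This proves the first claim.

If $\kappa=0$, then \eqref{eq:mono} shows that $y$ is nonincreasing along rays. Suppose that $d=0$ for some $v\ne0$. Then $\varphi_0(D)=0$ at every point of $M$. With $v_\nu=\Pi_\nu v$ we have $s=\sum_\nu(F\cdot v_\nu)u^\nu$, and therefore
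\[
\varphi_0(D)=\sum_\nu\Big(|v_\nu|^2-|F\cdot v_\nu|^2-\sum_\mu|\nabla_\mu F\cdot v_\nu|^2\Big).
\]
Each summand is nonnegative. Taking the real or imaginary part of some $v_\nu$, we find a nonzero $w\in\R^N$ which lies, at every point, in the span of $F$ and the $\nabla_\mu F$. The function $f=F\cdot w$ is then nonzero and satisfies $\nabla^2f=-fg$. By Obata's theorem \cite{Ob}, a closed connected manifold carrying such a function is the unit sphere.

So if $M$ is not a round sphere, $y$ decreases strictly along each ray. Then $\sup_{|v|\ge\varepsilon}\cE=\max_{|v|=\varepsilon}\cE<\cE(0)$.
\end{proof}

\subsection{The sharp inequality}
\begin{thm}\label{thm:toric}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\ge2$ with an isometric action of $\T^n$.
\begin{enumerate}[$(1)$]
\item The product $\lambda_1(k)\Vol(k)^{2/m}$ is bounded by a constant independent of $\Theta$ and of the Weyl factor $k\in C^\infty(M_\Theta)$.
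\item Suppose that $M$ admits an isometric immersion into a unit sphere whose components are first eigenfunctions of $\Delta$. Then for all $\Theta$ and $k$,
\begin{align}\label{eq:toric}
\lambda_1(k)\Vol(k)^{2/m}\le m\Vol(M)^{2/m}.
\end{align}
Scalar Weyl factors give equality. Unless $M$ is a round sphere, no others do.
\end{enumerate}
\end{thm}
\begin{proof}
(1) A compact Riemannian manifold with an isometric action of a compact Lie group embeds isometrically and equivariantly in an orthogonal representation \cite{MS}. Composing with inverse stereographic projection, we obtain an equivariant map into a unit sphere which induces the metric $cg$, for a positive invariant function $c$. Since $c$ is central in $C^\infty(M_\Theta)$, replacing $(g,k)$ by $(cg,ck)$ changes neither the volume nor the two quadratic forms which define the eigenvalues. Now apply Proposition \ref{prop:first} and Corollary \ref{cor:E}.

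(2) Let $F$ be the given immersion and let $E_1$ be the first eigenspace of $\Delta$ on real functions. From $\Delta F=mF+\zeta$ we see that the first eigenvalue is $m$. In particular, scalars give equality.

We can make $F$ equivariant by averaging. The conditions $\sum F_i^2=1$ and $\sum dF_i\otimes dF_i=g$ are $\T^n$-invariant and affine in the nonnegative tensor $\sum F_i\otimes F_i\in E_1\otimes E_1$. They therefore hold for its average over $\T^n$. Write this average as $\sum F'_i\otimes F'_i$, with linearly independent $F_i'\in E_1$. As the tensor is invariant, the torus acts on the $F'_i$ by orthogonal matrices. Thus $F'$ is an equivariant minimal isometric immersion, and Proposition \ref{prop:first} and Corollary \ref{cor:E} finish the proof.
\end{proof}

\begin{eg}
For the Connes--Landi spheres $S^m_\Theta$, inequality \eqref{eq:toric} says that the round metric maximizes $\lambda_1$ among all Weyl factors of the same volume. After rescaling, part (2) also applies to every compact isotropy irreducible homogeneous space \cite{Ta}, such as a projective space, and to the flat torus $\R^m/2\pi\Z^m$. For the latter it gives $\lambda_1(k)\Vol(k)^{2/m}\le4\pi^2$ on $\T^m_\Theta$, with equality only for scalar $k$.
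\end{eg}

\begin{rem}
The operator $k\Delta$ of \cite{Liu} can be treated in every dimension. In the proof of Proposition \ref{prop:first}, replace the weights $k^{-m/2}$ and $k^{1-m/2}$ by $k^{-1}$ and $1$, and use $\|\Gamma\|_2^2\le\Vol(M)^{1-2/m}\|\Gamma\|_m^2$. Under the hypothesis of (2), this gives $\lambda_1(k\Delta)\int k^{-1}\le m\Vol(M)$.
\end{rem}

\section{Eigenvalues of noncommutative two tori}\label{sec:tori}

\subsection{Set up}
Let $M$ be a flat two torus acting on itself. The deformed algebra $C^\infty(\T^2_\theta)$ is generated by unitaries $U,V$ with $VU=e^{2\pi i\theta}UV$, where $\theta$ is any real number. We study the quantities
\[
\Lambda_j(k)=\lambda_j(k)\Vol(k),
\]
which do not change when the flat metric is rescaled. After rescaling and choosing a reduced basis of the lattice of frequencies, there are Euclidean coordinates $(x,y)$ in which
\[
\partial_xU=iU,\qquad\partial_yU=0,\qquad\partial_xV=i\tau_1V,\qquad\partial_yV=i\tau_2V,
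\]
and the modulus $\tau=\tau_1+i\tau_2$ satisfies
\begin{align}\label{eq:domain}
|\tau|\ge1,\qquad|\tau_1|\le1/2,\qquad\tau_2\ge\sqrt3/2.
\end{align}
The eigenvalues of $\Delta$ are $|a+b\tau|^2$ with $a,b\in\Z$, and $\Vol(M)=4\pi^2/\tau_2$. The complex structure is \emph{equilateral} if $\tau_2=\sqrt3/2$.

For $t\ge1$, let $c=t/(1+t)$ and consider the deformed row
\begin{align}\label{eq:torusrow}
T=\big(\sqrt c\,\re U,\ \sqrt c\,\im U,\ \sqrt{1-c}\,\re V,\ \sqrt{1-c}\,\im V\big),\qquad e=\frac{t+|\tau|^2}{1+t}.
\end{align}
The underlying maps into $S^3$ are those used in \cite{EIR,Ka1}.

\subsection{The first eigenvalue}
For the row \eqref{eq:torusrow} and $v\in\R^4$ with $|v|<1$, we have $s=T\cdot v=\re(aU)+\re(bV)$. The moduli $\alpha=|a|$ and $\beta=|b|$ satisfy
\[
|v|^2=(1+1/t)\alpha^2+(1+t)\beta^2.
\]
Expand $s^q$ into words in $U^{\pm1}$ and $V^{\pm1}$. A word has trace of modulus one if both of its total exponents vanish, and has trace zero otherwise. Dropping all phases gives the diamagnetic inequality
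\[
|\varphi_0(s^q)|\le\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}(\alpha\cos\xi_1+\beta\cos\xi_2)^q\,d\xi_1d\xi_2.
\]
The series $(1-s)^{-2}=\sum_q(q+1)s^q$ has positive coefficients. Hence $\cE(v)$ is at most its value for $\theta=0$, which is estimated in Lemma \ref{lem:integral}. The result is
\begin{align}\label{eq:Etorus}
\frac{\cE(v)}{\cE(0)}\le\frac{t\sqrt Z}{1+(t-1)Z},\qquad Z=1-\alpha^2-\beta^2.
\end{align}

If $|\tau|>1$, choose $t=1+|\tau|^2$. Since $1+(t-1)Z\ge2|\tau|\sqrt Z$, Proposition \ref{prop:first} gives
\[
\Lambda_1(k)\le\frac{4\pi^2}{\tau_2}\cdot\frac{(1+2|\tau|^2)(1+|\tau|^2)}{2|\tau|(2+|\tau|^2)}<\frac{4\pi^2|\tau|}{\tau_2}.
\]
If $|\tau|=1$, choose $t=1$. Then $e=1$, and \eqref{eq:Etorus} becomes $\cE(v)\le\cE(0)\sqrt{1-|v|^2/2}$. Both parts of Proposition \ref{prop:first} apply. As $\Lambda_1(k)=4\pi^2/\tau_2$ for scalar $k$, we arrive at the following statement.

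\begin{thm}\label{thm:berger}
For all $\theta$, all $\tau$ in \eqref{eq:domain} and all Weyl factors $k\in C^\infty(\T^2_\theta)$,
\[
\Lambda_1(k)\le\frac{4\pi^2|\tau|}{\tau_2}.
\]
Equality holds if and only if $|\tau|=1$ and $k$ is a scalar.
\end{thm}

\subsection{Higher eigenvalues near the equilateral torus}
For $p>1$ the coefficients $A_i$ are matrices, and we replace the expansion into words by an integration by parts.

\begin{lem}\label{lem:torus}
For the row \eqref{eq:torusrow}, and for all $p$, $r$ and $K$,
\[
\int\Gamma\Gamma^*\le p\Vol(M)\,\frac{(1+t)^2}{4t}.
\]
\end{lem}
\begin{proof}
Let $d_1,d_2$ be the constant vector fields with $d_1U=iU$, $d_2V=iV$ and $d_1V=d_2U=0$. Write $h=1-h_1-h_2$, where $h_1$ collects the terms involving $U$ and $h_2$ those involving $V$. For $a=1,2$, and without summation over $a$, put
\[
P_a=h_ah^{-1},\qquad\Omega_a=(d_ah_a)h^{-1},\qquad p_a=\re\int P_a.
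\]
Note that $h^{-1}=1+P_1+P_2$. Since $d_ah=-d_ah_a$ and $d_a^2h=h_a$, we have
\[
0=\int d_a\big((d_ah)h^{-1}\big)=\int P_a-\int\Omega_a^2.
\]
It follows that $p_a\le\|\Omega_a\|_2^2$.

Since $\re U$ and $\im U$ commute,
\[
h_1^*h_1+(d_1h_1)^*(d_1h_1)=cr^2(A_1^*A_1+A_2^*A_2).
\]
The same holds for $h_2$, with $1-c$, $A_3$ and $A_4$. Insert these identities in \eqref{eq:contraction}, multiply by $h^{-*}$ on the left and by $h^{-1}$ on the right, and integrate. We get
\begin{align*}
\int\Gamma\Gamma^*&\le\|1+P_1+P_2\|_2^2-(1+1/t)\big(\|P_1\|_2^2+p_1\big)-(1+t)\big(\|P_2\|_2^2+p_2\big)\\
&=p\Vol(M)+(t^{1/2}-t^{-1/2})\re\int R-\|R\|_2^2,
\end{align*}
where $R=t^{-1/2}P_1-t^{1/2}P_2$. Now $|\int R|^2\le p\Vol(M)\|R\|_2^2$. Maximizing over $\|R\|_2$, we bound the last line by $p\Vol(M)\big(1+\frac14(t^{1/2}-t^{-1/2})^2\big)$, as claimed.
\end{proof}

\begin{prop}\label{prop:thick}
For all $j\ge1$, we have $\Lambda_j(k)\le\pi^2(1+|\tau|)^2j/\tau_2$.
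\end{prop}
\begin{proof}
Apply Proposition \ref{prop:balance} with $p=j$ to the functionals $\langle\psi_a,\cdot\rangle_k$, $0\le a<j$. By Lemma \ref{lem:rayleigh} and Proposition \ref{prop:identity},
\[
\lambda_j\Big(\Vol(k)-(1-r^2)\int k^{-1}\Gamma\Gamma^*\Big)\le e\int\Gamma\Gamma^*.
\]
Lemma \ref{lem:torus} allows us to let $r\to1$. This gives $\Lambda_j(k)\le j\Vol(M)(t+|\tau|^2)(1+t)/(4t)$. Take $t=|\tau|$.
\end{proof}

\subsection{Higher eigenvalues of long tori}
When $\tau_2$ is large, we unroll the torus in the $x$ direction and map the resulting noncommutative cylinder conformally to a sphere.

Let $\mathcal C$ be the $*$-algebra of series $f=\sum_{q\in\Z}f_q(x)W^q$. Here $W$ is a unitary with $Wf_q(x)W^*=f_q(x+2\pi\theta)$, and the $f_q$ are smooth functions on $\R$ such that, for each $b\ge0$, the norms $\|f_q^{(b)}\|_\infty$ are finite and decay rapidly in $q$. Define derivations by
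\[
\partial_x(f_qW^q)=f_q'W^q,\qquad\partial_y(f_qW^q)=i\tau_2q\,f_qW^q.
\]
They generate an action of $\R^2$ on the $C^*$-crossed product of the bounded uniformly continuous functions by $\Z$, and $\mathcal C$ is the algebra of smooth vectors. Hence $M_p(\mathcal C)$ is closed under inversion. We embed $C^\infty(\T^2_\theta)$ in $\mathcal C$, compatibly with the derivations, by
\[
U=e^{ix},\qquad V=e^{i\tau_1x}W.
\]

Let $\mathcal S\subset\mathcal C$ be the ideal in which the $f_q$ are Schwartz functions, with each Schwartz seminorm decaying rapidly in $q$. On $\mathcal S$ we put
\[
\Tr f=\frac{2\pi}{\tau_2}\int_\R f_0(x)\,dx,
\]
and we include the matrix trace when $f$ is a matrix. This functional is positive, vanishes on derivatives of elements of $\mathcal S$, and satisfies $\Tr(ff')=\Tr(f'f)$ for $f\in\mathcal C$ and $f'\in\mathcal S$.

Write $\mathrm{th}=\tanh(\tau_2x)$, $\mathrm{se}=\sech(\tau_2x)$ and $\sigma=\tau_2\,\mathrm{se}$. The three rows
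\begin{align*}
T&=\big(\mathrm{th},\ \mathrm{se}\,W/\sqrt2,\ \mathrm{se}\,W^*/\sqrt2\big),\\
E_x&=\big(\mathrm{se},\ -\mathrm{th}\,W/\sqrt2,\ -\mathrm{th}\,W^*/\sqrt2\big),\\
E_y&=\big(0,\ iW/\sqrt2,\ -iW^*/\sqrt2\big)
\end{align*}
form a unitary matrix over $\mathcal C$. The row $T$ is a deformed Mercator map. With $\mu\in\{x,y\}$, one checks that
\begin{align}\label{eq:mercator}
\partial_\mu T=\sigma E_\mu,\qquad\partial_\mu\partial_\mu T=-2\sigma^2T,\qquad\Tr\sigma^2=4\pi.
\end{align}
In particular $(\partial_\mu T)T^*=0$ and $(\partial_\mu T)(\partial_\mu T)^*=2\sigma^2$. In the rest of this subsection, we apply the construction \eqref{eq:blaschke} to this row.

\begin{lem}\label{lem:mercator}
For all $p$, $r$ and $K$, we have $\Tr(\Gamma\sigma^2\Gamma^*)\le4\pi p$. Consequently,
\begin{align}\label{eq:cylenergy}
\Tr\big((\partial_\mu\Phi)(\partial_\mu\Phi)^*\big)+(1-r^2)\Tr\big((\partial_\mu\Gamma)(\partial_\mu\Gamma)^*\big)\le8\pi p.
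\end{align}
\end{lem}
\begin{proof}
Put $B_\mu=rE_\mu\cdot A$ and $Z_\mu=B_\mu h^{-1}\sigma$. By unitarity and \eqref{eq:contraction},
\[
(1-h)^*(1-h)+B_\mu^*B_\mu=r^2\sum_iA_i^*A_i\le1-C^*C.
\]
Multiply by $\sigma h^{-*}$ on the left and by $h^{-1}\sigma$ on the right, and take the trace. This gives
\begin{align}\label{eq:merc1}
\Tr(\Gamma\sigma^2\Gamma^*)\le4\pi p+2\re\Tr\big(\sigma^2(h^{-1}-1)\big)-\Tr(Z_\mu^*Z_\mu).
\end{align}
By \eqref{eq:mercator}, $\partial_\mu h=-\sigma B_\mu$ and $\partial_\mu\partial_\mu h=2\sigma^2(1-h)$. Hence
\[
0=\Tr\partial_\mu\big((\partial_\mu h)h^{-1}\big)=2\Tr\big(\sigma^2(h^{-1}-1)\big)-\Tr(Z_\mu Z_\mu).
\]
Since $\re\Tr(Z_\mu Z_\mu)\le\Tr(Z_\mu^*Z_\mu)$, the right side of \eqref{eq:merc1} is at most $4\pi p$. Inequality \eqref{eq:cylenergy} follows from \eqref{eq:energy}.
\end{proof}

Because $\sigma$ decays and does not commute with $\Gamma$, the limit $r\to1$ requires an extra step.

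\begin{lem}\label{lem:defect}
Fix $p$ and a function $\eta\in C_c^\infty(\R)$ with $0\le\eta\le1$. Then $(1-r^2)\Tr(\eta\Gamma\Gamma^*\eta)\to0$ as $r\to1$, uniformly in $K$.
\end{lem}
\begin{proof}
Write $\Gamma=\sum_q\Gamma_q(x)W^q$. The quantity in question is
\[
(1-r^2)\frac{2\pi}{\tau_2}\sum_q\int_\R\eta^2|\Gamma_q|^2dx.
\]
By the term $\partial_y\Gamma$ in \eqref{eq:cylenergy}, the indices $|q|>Q$ contribute at most $8\pi p/(\tau_2Q)^2$. There is a constant $c_Q$ such that $\eta(x)\le c_Q\,\sigma(x+2\pi\theta q)$ for all $x$ and all $|q|\le Q$. So the remaining indices contribute at most
\[
(1-r^2)c_Q^2\Tr(\Gamma\sigma^2\Gamma^*)\le4\pi p\,c_Q^2(1-r^2).
\]
Let $r\to1$ and then $Q\to\infty$.
\end{proof}

To return to the torus, we use the Bloch maps $\pi_\chi:\mathcal S\to C^\infty(\T^2_\theta)$, $\chi\in\R$, constructed in appendix \ref{app:bloch}. They are linear and satisfy
\begin{align}\label{eq:blochder}
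\partial_x\pi_\chi(f)=\pi_\chi(\partial_xf)-i\chi\,\pi_\chi(f),\qquad\partial_y\pi_\chi(f)=\pi_\chi(\partial_yf).
\end{align}
They also obey a Parseval identity. Let $X_L=L^{-1}\Z\cap(-\frac12,\frac12]$ for an integer $L\ge1$, and let $w$ be a Laurent polynomial in $U,V$ of degree at most $q_0$ in $V^{\pm1}$. If all the coefficients $f_q$ are supported in one interval of length less than $2\pi(L-q_0|\theta|)$, then
\begin{align}\label{eq:parseval}
\frac1L\sum_{\chi\in X_L}\int\pi_\chi(f)^*\,w\,\pi_\chi(f)=\Tr(f^*wf).
\end{align}

\begin{prop}\label{prop:thin}
For all $j\ge1$, we have $\Lambda_j(k)^{1/2}\le\sqrt{8\pi j}+\pi/\sqrt{\tau_2}$.
\end{prop}
\begin{proof}
By the min-max principle, $\Lambda_j$ depends continuously on $w=k^{-1}$ in the operator norm. So we may assume that $w$ is a Laurent polynomial, of degree at most $q_0$ in $V^{\pm1}$.

For large $L$, choose $\eta\in C_c^\infty(\R)$ with $0\le\eta\le1$, supported in an interval of length less than $2\pi(L-q_0|\theta|)$. We take $\eta=1$ on an interval of length $2\pi L-O(1)$, with profiles at the two ends which do not depend on $L$. Then
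\begin{align}\label{eq:cutoff}
\Tr(w\eta^2)=L\Vol(k)+O(1),\qquad\Tr\eta^2\le\frac{4\pi^2L}{\tau_2},\qquad\Tr\big((\eta')^2\big)=O(1).
\end{align}
Consider the $p=Lj$ functionals on $\mathcal C$ given by
\[
f\longmapsto\langle\psi_a,\pi_\chi(\eta f)\rangle_k,\qquad0\le a<j,\quad\chi\in X_L.
\]
They are bounded for the $C^*$-norm, since $\|\pi_\chi(\eta f)\|_2^2\le L\|f\|^2\Tr\eta^2$ by \eqref{eq:parseval}. Let $\Phi$ be the row provided by Proposition \ref{prop:balance}. Apply Lemma \ref{lem:rayleigh} to each row $\pi_\chi(\eta\Phi)$, and average over $\chi\in X_L$. By \eqref{eq:parseval},
\[
\lambda_j\Tr(w\eta\Phi\Phi^*\eta)\le\frac1L\sum_{\chi\in X_L}\|\nabla\pi_\chi(\eta\Phi)\|_2^2.
\]
According to \eqref{eq:blochder},
\[
\nabla\pi_\chi(\eta\Phi)=\pi_\chi(\eta\nabla\Phi)+\pi_\chi(\eta'\Phi)\,dx-i\chi\,\pi_\chi(\eta\Phi)\,dx.
\]
We use the triangle inequality, and evaluate the three terms by \eqref{eq:parseval} with weight $1$. In view of \eqref{eq:cylenergy}, $\Phi\Phi^*\le1$ and $|\chi|\le\frac12$, we obtain
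\[
\big(\lambda_j\Tr(w\eta\Phi\Phi^*\eta)\big)^{1/2}\le\sqrt{8\pi Lj}+\big(\Tr((\eta')^2)\big)^{1/2}+\tfrac12\big(\Tr\eta^2\big)^{1/2}.
\]
By \eqref{eq:norm} and Lemma \ref{lem:defect}, the trace on the left tends to $\Tr(w\eta^2)$ as $r\to1$. Finally, divide by $\sqrt L$, use \eqref{eq:cutoff}, and let $L\to\infty$.
\end{proof}

\subsection{The optimal constant}
We now combine the three estimates. In the domain \eqref{eq:domain} we have $|\tau|/\tau_2\le2/\sqrt3$, with equality only in the equilateral case. So Theorem \ref{thm:berger} settles the case $j=1$.

Let $j\ge2$, and suppose first that $\tau_2\le5/3$. The function
\[
\tau_2\longmapsto\Big(1+\sqrt{\tau_2^2+1/4}\Big)^2-\frac{8\tau_2}{\sqrt3}
\]
is convex and vanishes at $\sqrt3/2$. At $5/3$ it is less than $7.51-7.69<0$. Hence $(1+|\tau|)^2\le8\tau_2/\sqrt3$, and Proposition \ref{prop:thick} gives $\Lambda_j(k)\le8\pi^2j/\sqrt3$.

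If instead $\tau_2\ge5/3$, then $j\tau_2\ge10/3$, and Proposition \ref{prop:thin} gives
\[
\frac{\Lambda_j(k)}j\le\Big(\sqrt{8\pi}+\pi\sqrt{3/10}\Big)^2<45.4<\frac{8\pi^2}{\sqrt3}.
\]
This completes the proof of the main result.

\begin{thm}\label{thm:main}
Let $\theta$ be any real number, and let $\Delta$ be the Laplacian of any flat metric on $\T^2_\theta$. For every Weyl factor $k\in C^\infty(\T^2_\theta)$ and every $j\ge1$, the eigenvalues of $k\Delta$ satisfy
\[
\lambda_j(k)\Vol(k)\le\frac{8\pi^2}{\sqrt3}\,j.
\]
For $j=1$, equality holds if and only if the complex structure is equilateral and $k$ is a scalar. In particular, the constant cannot be lowered for any $\theta$.
\end{thm}

At the other end of the moduli space, Proposition \ref{prop:thin} is sharp for every index.

\begin{cor}\label{cor:cusp}
For every $\theta$ and every $j\ge1$, we have $\lim_{\tau_2\to\infty}\sup_k\Lambda_j(k)=8\pi j$.
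\end{cor}
\begin{proof}
Only the lower bound remains. If $k$ is a function of $U=e^{ix}$, the action of $k\Delta$ on the elements $f(U)V^q$ does not involve $\theta$. We may therefore take $\theta=0$ and use the classical necklace of spheres.

Divide $\R/2\pi\Z$ into $j$ equal arcs with midpoints $x_a$, and put $k^{-1}=\sigma(x-x_a)^2$ on the $a$-th arc. This function is continuous, so it is a uniform limit of smooth ones. The torus is now cut into $j$ pieces. Each is a unit sphere with two polar caps removed, and the caps shrink as $\tau_2\to\infty$. Hence $\Vol(k)\to4\pi j$.

By Neumann bracketing, $\lambda_j(k)$ is at least the first nonzero Neumann eigenvalue of one piece. The lower limit of these eigenvalues is at least $\lambda_1(S^2)=2$. Indeed, along a sequence for which they stay bounded, extend the normalized eigenfunctions into the caps by conformal reflection. The extensions are bounded in $H^1(S^2)$. A weak limit has mean zero and $L^2$ norm one, and the claim follows from lower semicontinuity of the energy on compact sets avoiding the poles.
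\end{proof}

\subsection{Comparison with the commutative case}
For $\theta=0$ and $j=1$, Theorem \ref{thm:main} is the theorem of Nadirashvili \cite{Na}, and the case $|\tau|=1$ of Theorem \ref{thm:berger} goes back to \cite{EIR}. For $\Theta=0$, Theorem \ref{thm:toric} is due to \cite{He,LY,EI}.

For $\theta=0$ and $j=2$, the bound $16\pi^2/\sqrt3$ was obtained by Kang \cite{Ka2}. Pigazzini \cite{Pi} has since proved that the supremum is $8\pi^2/\sqrt3+8\pi$. This is the case $j=2$ of the value $8\pi^2/\sqrt3+8\pi(j-1)$ conjectured by Kao, Lai and Osting \cite{KLO}.

We do not determine the supremum for an individual $j\ge2$. Proposition \ref{prop:thin} and Corollary \ref{cor:cusp} show that it is $8\pi j+O(\sqrt j)$, uniformly in $\theta$. The metrics which approach the conjectured commutative value grow spheres at points of an equilateral torus. It is not clear that they have any counterpart when $\theta$ is irrational.

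\appendix

\section{An integral over the two torus}

The integral below governs the conformal area of rectangular tori, cf.\ \cite{MR,Br}. The following estimate avoids elliptic integrals.

\begin{lem}\label{lem:integral}
Let $\alpha,\beta\ge0$ and $t\ge1$ be such that $\rho^2=(1+1/t)\alpha^2+(1+t)\beta^2<1$. Put $Z=1-\alpha^2-\beta^2$. Then
\[
\frac{1-\rho^2}{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{d\xi_1d\xi_2}{(1-\alpha\cos\xi_1-\beta\cos\xi_2)^2}\le\frac{t\sqrt Z}{1+(t-1)Z}.
\]
\end{lem}
\begin{proof}
For $a>|b|$, the averages of $(a-b\cos\xi)^{-1}$ and $(a-b\cos\xi)^{-2}$ over a period are $(a^2-b^2)^{-1/2}$ and $a(a^2-b^2)^{-3/2}$ respectively.

Put $\xi_2=\xi_1+\xi$. As a function of $\xi_1$, the sum $\alpha\cos\xi_1+\beta\cos\xi_2$ is a shifted cosine whose squared amplitude is $\alpha^2+\beta^2+2\alpha\beta\cos\xi\le\rho^2$. So the average $I$ of the integrand equals the average of $(Z-2\alpha\beta\cos\xi)^{-3/2}$. The Cauchy--Schwarz inequality and the two formulas above give
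\[
I\le\frac{\sqrt Z}{Z^2-4\alpha^2\beta^2}.
\]
Let $\gamma=\alpha^2/t+t\beta^2$. Then $1-\rho^2=Z-\gamma$, $\gamma\ge2\alpha\beta$ and $\gamma\ge(1-Z)/t$. Therefore
\[
(1-\rho^2)I\le\frac{(Z-\gamma)\sqrt Z}{Z^2-\gamma^2}=\frac{\sqrt Z}{Z+\gamma}\le\frac{t\sqrt Z}{1+(t-1)Z}.\qedhere
\]
\end{proof}

\section{Periodization on the noncommutative cylinder}\label{app:bloch}

Let $\omega$ be the automorphism of $\mathcal C$ which sends $f_q(x)$ to $f_q(x+2\pi)$ and $W$ to $e^{-2\pi i\tau_1}W$. It commutes with $\partial_x$ and $\partial_y$, and its fixed point algebra is $C^\infty(\T^2_\theta)$. For $f\in\mathcal S$, the series $\sum_{l\in\Z}\omega^l(f)$ converges coefficientwise to an element of that algebra. Unfolding the integral over $[0,2\pi]$ shows that
\begin{align}\label{eq:unfold}
\int\sum_l\omega^l(f)=\Tr f.
\end{align}
The Bloch maps are defined by
\[
\pi_\chi(f)=\sum_l\omega^l(fe^{-i\chi x})=\sum_le^{-2\pi il\chi}\,\omega^l(f)\,e^{-i\chi x}.
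\]
Equations \eqref{eq:blochder} follow from the Leibniz rule.

Since $w\pi_\chi(f)$ is fixed by $\omega$, equation \eqref{eq:unfold} and the trace property give
\[
\int\pi_\chi(f)^*w\,\pi_\chi(f)=\Tr\big(e^{i\chi x}f^*w\,\pi_\chi(f)\big)=\sum_le^{-2\pi il\chi}\Tr\big(f^*w\,\omega^l(f)\big).
\]
Averaging over $\chi\in X_L$ keeps only the terms with $l\in L\Z$.

Suppose that the coefficients of $f$ are supported in an interval $J$ of length less than $2\pi(L-q_0|\theta|)$. Those of $w\,\omega^l(f)$ are supported in the union of the intervals $J-2\pi l-2\pi\theta q$ with $|q|\le q_0$. For $|l|\ge L$, this union does not meet $J$. Since $\Tr(f^*\tilde f)=\frac{2\pi}{\tau_2}\sum_q\int_\R\overline{f_q}\,\tilde f_q\,dx$ for any $\tilde f\in\mathcal C$, only the term $l=0$ survives. This proves \eqref{eq:parseval}.

\end{document}
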